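# Rational solitons of the defocusing nonlocal nonlinear Schrödinger equation in the presence of radiation: Asymptotic analysis at arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we study the $N$-fold Darboux transformation at the two branch points of the defocusing nonlocal nonlinear Schrödinger equation. On a plane wave it produces the rational solutions, whose asymptotic solitons were derived by Xu et al. for $N\le4$. We allow any order $N$, and we replace the plane wave by a solitonless seed carrying radiation, which need not be small. We obtain an asymptotic formula with error $\mathcal O(t^{-1/3})$, uniformly for $|x|\le 2t+Ct^{1/3}$. Its solitons are located by the real zeros of a Painlevé II tau function that depends on one scattering parameter $\kappa$ of the seed. For resonant seeds with $-1<\kappa<1$ there are $2\lfloor (N+1)/2\rfloor$ solitons, whose trajectories and profiles we determine. For generic seeds $\kappa=1$, and no soliton remains in this region, however weak the radiation is.

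## 1. Introduction

Integrable equations with a reverse-space coupling have been widely studied since the work of Ablowitz and Musslimani [1]. The defocusing version of their nonlocal nonlinear Schrödinger (NNLS) equation is

$$
iu_t=u_{xx}-2u^2\hat u,\qquad \hat u(x,t)=u^*(-x,t). \tag{1}
$$

Its inverse scattering theory on a nonzero background was developed in Ref. [2]. Unlike the local defocusing equation, Eq. (1) supports nonsingular rational solitons of dark and antidark type. A hierarchy of rational solutions follows from the Darboux transformation (DT) of a plane wave when the spectral parameters coalesce at the branch points [3, 4].

The closest work to ours is that of Xu, Li, Li, Li and Zhang [5]. They analyzed these solutions one order at a time for $1\le N\le4$. On the unit background, they found solitons along curves $|x|=2|t|+c|t|^{1/3}+\mathcal O(1)$. For other equations, the patterns of high-order rational solutions have since been related to roots of special polynomials. Examples are the Yablonskii–Vorob'ev polynomials for rogue waves [6] and the generalized Okamoto polynomials for Sasa–Satsuma solitons [7]. All these results concern solutions without radiation.

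On the other hand, the long-time behavior of localized perturbations of a plane wave has been studied for the NNLS equation in Ref. [8]. For the local defocusing equation, Wang and Fan [9] showed that radiation forms Painlevé II fronts of width $t^{1/3}$ at $|x|=2t$. The rational solitons thus travel inside the radiation fronts for all large times. This raises the question of whether they survive, which to our knowledge has not been addressed.

The present work goes beyond Ref. [5] in three respects. First, Theorem 3.5 gives a uniform asymptotic formula for every $N$ and for an infinite-dimensional class of seeds. The plane wave is a special case (Corollary 3.6). Second, the formula shows that radiation changes the soliton trajectories at order $t^{1/3}$ and enters the soliton profiles at order one. Third, generic radiation removes every soliton from these curves (Corollary 4.1). The proof combines the contour deformation of Deift and Zhou [10] with a two-term expansion of the Darboux determinants.

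The paper is arranged as follows. Section 2 recalls the DT and specifies the seeds. Section 3 contains the asymptotic analysis. Section 4 describes the resulting soliton dynamics, and Section 5 gives the conclusions.

## 2. Darboux transformation and $N$th-order solutions

After scaling and a phase rotation, the background is $e^{2it}$. Put $u=e^{2it}q$ and $p=\hat q$. The Lax pair is

$$
\Psi_x=(ik\sigma_3+Q)\Psi,\qquad
\Psi_t=\big[2k(ik\sigma_3+Q)+i(qp-1)\sigma_3-i\sigma_3Q_x\big]\Psi, \tag{2}
$$

where $\sigma_3=\operatorname{diag}(1,-1)$ and $Q=\begin{pmatrix}0&q\\p&0\end{pmatrix}$. If $\Psi$ solves (2) at $k$, then $\mathcal S\Psi=(\hat\Psi_2,-\hat\Psi_1)^T$ solves it at $-k^*$.

**Proposition 2.1** ([5], Propositions 2.1 and 2.2). *Let $\varphi$ solve (2) and be analytic near $k=1$, and put $\tilde\varphi(k)=\mathcal S[\varphi(-k^*)]$. Wherever the conditions*

$$
T\varphi=\mathcal O((k-1)^N),\qquad T\tilde\varphi=\mathcal O((k+1)^N) \tag{3}
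$$

*determine the matrix polynomial $T=k^NI+k^{N-1}T_1+\dots+T_N$ uniquely, a new solution is given by*

$$
q_{[N]}=q-2i(T_1)_{12},\qquad \hat q_{[N]}=p+2i(T_1)_{21}. \tag{4}
$$

The confluent limit in Ref. [5] uses only Taylor expansion in the spectral parameter, so it applies to any seed $q$. The rational solutions of that paper, with $\rho=\sigma=1$, correspond to

$$
q\equiv1,\qquad \varphi_1=\frac1\omega\sin\Big[\omega\Big(x+2kt+\sum_{l=1}^N s_l(k-1)^{l-1}\Big)\Big],\qquad \omega^2=k^2-1. \tag{5}
$$

Taking $\sigma=-1$ only exchanges the roles of $\varphi$ and $\tilde\varphi$.

We now consider more general seeds, subject to three hypotheses.

**(H1)** The function $q-1$ is smooth in $t\ge0$ with values in the Schwartz space. At $t=0$, it and its $x$-derivatives decay exponentially at a common rate.

Introduce the uniformizing variable $y$ and the notation

$$
k=\frac{1+y^2}{1-y^2},\quad \omega=\frac{2y}{1-y^2},\quad \theta=\omega(x+2kt),\quad \mathbf e(y)=\begin{pmatrix}1+y\\-i(1-y)\end{pmatrix}.
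$$

The points $k=1,-1,\infty$ correspond to $y=0,\infty,\pm1$. Also, $\operatorname{Im}\omega$ has the sign of $\operatorname{Im}y$. The Jost solutions are $J^\pm=\mu^\pm e^{\pm i\theta}$, with $\mu^\pm\to\mathbf e(\pm y)$ as $x\to\pm\infty$.

We use the following standard facts [2, 11]. They come from the Volterra equations for $\mu^\pm$, whose free kernels at distance $X$ are bounded by $C(1+X)e^{2X\max(0,-\operatorname{Im}\omega)}$.

The functions $\mu^\pm$ are analytic in $\operatorname{Im}y>0$, continuous up to $\mathbb R\setminus\{\pm1\}$, and $\mathcal O(1+|y|)$. Along the upper unit semicircle,

$$
\mu_1^+\to2,\quad \frac{\mu_2^+}{1-y}\to-ip\quad(y\to1);\qquad
\frac{\mu_1^+}{1+y}\to q,\quad \mu_2^+\to-2i\quad(y\to-1). \tag{6}
$$

For real $y$ there are coefficients $a,b$, independent of $x$ and $t$, such that

$$
\begin{aligned}
J^-(y)&=a(y)J^+(-y)+b(y)J^+(y),\\
J^+(y)&=a(y)J^-(-y)-b(-y)J^-(y).
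\end{aligned} \tag{7}
$$

Here $a=\det(J^+,J^-)/(-4iy)$ is analytic in the upper half-plane, and $a=1+\mathcal O(1/\omega)$ as $y\to\pm1$. By the exponential decay, $a$ and $b$ extend to $|\operatorname{Im}\omega|<2c_0$ for some $c_0\in(0,1/2]$. They have at most simple poles at $y=0,\infty$ and are bounded as $\omega\to\infty$.

Comparing behavior at spatial infinity gives $\mathcal SJ^\pm(y)=\mp iy^*J^\mp(1/y^*)$. Hence $a(1/y^*)=a(y)^*$.

**(H2)** The function $1/a$ is bounded in the upper half-plane. That is, the seed has no eigenvalues and no spectral singularities.

Under (H2), $a$ is real and nonzero on the upper unit semicircle, and hence positive there. Extend $\log a$ to an odd Lipschitz function on the whole circle. Let $\log\alpha$ be the odd analytic function in $|y|<1$ for which $2\operatorname{Re}\log\alpha$ has these boundary values. It is continuous in the closed disc.

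Put $\beta(y)=\alpha(1/y^*)^*$ for $|y|\ge1$, and continue both functions to the upper half-plane by $\alpha\beta=a$. Then $1/\alpha$ and $1/\beta$ are bounded and analytic there. Moreover,

$$
\alpha(y)\alpha(-y)=1\quad(|y|\le1),\qquad \beta(y)\beta(-y)=1\quad(|y|\ge1), \tag{8}
$$

and the constant $\Lambda=\alpha(1)^{-2}$ has modulus one. Define

$$
R(y)=\frac{b(y)}{a(y)}\alpha(y)^2,\qquad \tilde R(y)=-\frac{b(-y)}{a(y)}\beta(y)^2,\qquad \kappa=-R(0).
$$

The sum $a+b=\det(J^+(y)-J^+(-y),J^-(y))/(-4iy)$ is regular at $0$, so $R$ is analytic at $0$. In the same way, $\tilde R$ is analytic at $\infty$.

As usual, the seed is called *generic* if $J^+(0)$ and $J^-(0)$ are independent, and *resonant* otherwise. For a generic seed $a$ has a pole at $0$, and therefore $\kappa=1$.

**(H3)** We have $\kappa\notin(-\infty,-1)\cup(1,\infty)$. If $\kappa=0$, then also $R'(0)=0$.

Hypothesis (H3) is automatic for generic seeds. We call a seed satisfying (H1)–(H3) *admissible*. Explicit examples are given in Section 4.

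Finally, put $M(y)=\frac i4\alpha(y)\det(\varphi,J^+(-y))$, which is independent of $x$ and $t$. We always assume $M(0)\ne0$. This says that $\varphi|_{k=1}$ is unbounded as $x\to+\infty$, as it is in (5). Two complex constants $x_0,x_1$ are defined by the expansions at $y=0$

$$
R=-\kappa\,(1+2ix_0\omega)+\mathcal O(\omega^2),\qquad M=M(0)(1+ix_1\omega)+\mathcal O(\omega^2), \tag{9}
$$

with $x_0=0$ if $\kappa=0$.

## 3. Asymptotic analysis of the $N$th-order solutions

Throughout this section,

$$
\xi=x+2t,\qquad \eta=x-2t,\qquad \varepsilon=(3t/4)^{-1/3},\qquad z=\varepsilon\xi,\qquad \tilde z=z+\varepsilon x_0 .
$$

Constants may depend on the seed, on $\varphi$ and $N$, and on a fixed number $L>0$.

### 3.1 The Painlevé II model

Let $\Sigma=\mathbb R+i$ and $\vartheta=z\zeta+\frac43\zeta^3$. On continuous functions on $\Sigma$ with finite norm $\sup|F|/|\zeta|^3$, consider the compact operator

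$$
(\mathcal K_zF)(\zeta)=-\frac{\kappa}{2\pi i}\int_\Sigma\frac{e^{2i\vartheta(z,\zeta')}F(\zeta')}{\zeta'+\zeta}\,d\zeta'.
$$

The identity $(\zeta'+\zeta)^{-1}=-2i\int_0^\infty e^{2i(\zeta'+\zeta)r}dr$ converts $\mathcal K_z$ into $\kappa A_z$, where $A_z$ has kernel $\operatorname{Ai}(z+r+r')$ on $L^2(0,\infty)$. For real $z$, the operator $A_z$ is self-adjoint with norm less than one [12, 13]. By (H3), $I-\mathcal K_z$ is therefore injective, and hence invertible. Since $\|\mathcal K_z\|=\mathcal O(e^{-2\operatorname{Re}z})$, the inverse is uniformly bounded for $\operatorname{Re}z\ge-L-1$ and small $|\operatorname{Im}z|$.

Define $F$ and $G$, analytic for $\operatorname{Im}\zeta>-1$, by

$$
F=1+\mathcal K_zF,\qquad G=\zeta+\mathcal K_zG.
$$

The first equation is the Marchenko equation with Airy kernel. By the results of Ablowitz and Segur [14, 15], the function $\psi=Fe^{i\vartheta}$ satisfies

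$$
-\psi_{zz}+U\psi=\zeta^2\psi,\qquad U=v^2-v', \tag{10}
$$

where $v''=2v^3+zv$ and $v\sim\kappa\operatorname{Ai}(z)$ as $z\to+\infty$.

Differentiating the equation for $F$ gives $F_z=\mathcal K_zF_z+2i\mathcal K_z(\zeta F)$. Multiplying it by $\zeta$ gives $\zeta F=\zeta+c(z)-\mathcal K_z(\zeta F)$, with $c(z)$ independent of $\zeta$. Thus $(I-\mathcal K_z)(\zeta F-iF_z)=\zeta+c(z)$, which means

$$
Ge^{i\vartheta}=-i\psi_z-c(z)\psi . \tag{11}
$$

Expand $\psi=\sum_{n\ge0}\psi_n(z)(i\zeta)^n$, and define

$$
\begin{aligned}
W_N(z;\kappa)&=\operatorname{Wr}(\psi_1,\psi_3,\dots,\psi_{2N-1}),\\
D_N(z;\kappa)&=\sum_{j=1}^N\operatorname{Wr}(\psi_1,\dots,\psi_{2j-3},\psi_{2j-2},\psi_{2j+1},\dots,\psi_{2N-1}).
\end{aligned} \tag{12}
$$

We also set $W_0=1$ and $W_{-1}=\psi_0=\exp\int_z^\infty v$.

For $\kappa=0$ we have $\psi=e^{i\vartheta}$, so that $D_N=W_N'$. In this case $W_N=Y_N/\prod_{j=1}^N(2j-1)!!$ by Ref. [16]. Here $Y_N$ are the Yablonskii–Vorob'ev polynomials, given by $Y_{-1}=Y_0=1$ and

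$$
Y_{N+1}Y_{N-1}=zY_N^2-4\big(Y_NY_N''-(Y_N')^2\big). \tag{13}
$$

**Lemma 3.1.** *The real zeros of $W_N$ are simple and bounded above. There are $\lfloor(N+1)/2\rfloor$ of them if $-1<\kappa<1$, and none if $\kappa=1$.*

**Proof.** As $z\to+\infty$, the function $W_N$ and its derivatives differ from their values at $\kappa=0$ by exponentially small terms. This gives the upper bound.

Put
$$
U_N=U-2(\log W_N)'',\qquad H_N=z+2U_N,\qquad v_N=\Big(\log\frac{W_N}{W_{N-1}}\Big)'.
$$
The functions $\psi_1,\psi_3,\dots$ form a Jordan chain of (10) at zero energy. By the confluent Darboux–Crum construction, as in Ref. [17], both $\chi=W_{N-1}/W_N$ and $W_{N+1}/W_N$ solve $f''=U_Nf$. In particular, $U_N=v_N^2-v_N'$.

Suppose that $v_N''=2v_N^3+zv_N-N$, which holds for $N=0$. Then $H_N'=2N+1-2v_NH_N$. So $H_N/\chi$ has constant Wronskian $2N+1$ with $\chi$ and is a second solution. Consequently,
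$$
W_{N+1}W_{N-1}=c_1H_NW_N^2+c_2W_{N-1}^2
$$
for some constants $c_1,c_2$. Comparison with (13) as $z\to+\infty$ gives $c_1=1/(2N+1)$ and $c_2=0$. Therefore

$$
(2N+1)W_{N+1}W_{N-1}=H_NW_N^2,\qquad W_{N+1}'W_{N-1}-W_{N+1}W_{N-1}'=W_N^2, \tag{14}
$$

and $v_{N+1}=-v_N+(2N+1)/H_N$. The last formula is the Bäcklund transformation of Painlevé II, so the induction continues.

Assume that the real zeros of $W_N$ are simple. At each of them $H_N$ has a double pole, so the first identity in (14) gives $W_{N+1}W_{N-1}\ne0$ there. The second identity then shows that the real zeros of $W_{N+1}$ are simple. By induction, all real zeros of $W_N$ are simple, and they are exactly the real poles of $v_N$ with residue $+1$.

For $-1<\kappa<1$, the function $v_N$ is a quasi-Ablowitz–Segur solution. Dai and Hu [18, Theorems 1 and 2] proved that it has $N$ real poles, whose residues alternate and begin with $+1$. The count for $\kappa=0$ is due to Roffelsen [19].

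For $\kappa=1$, the Bäcklund transformation gives $v_N\sim N/z$ at $+\infty$ and $v_N\sim\sqrt{-z/2}$ at $-\infty$ [18, Remark 2]. This generalized Hastings–McLeod solution has no real poles, by Claeys, Kuijlaars and Vanlessen [20, Theorem 1.1]. ∎

### 3.2 Eigenfunctions of the seed

Until the last step of Theorem 3.5, we assume $x\le0$ and $z\ge-L$. Define the lenses
$$
\Omega_1=\{|y|<1,\ 0<\operatorname{Im}\omega<\varepsilon\},\qquad \Omega_2=\{|y|>1,\ 0<\operatorname{Im}\omega<c_0\}.
$$
Let $\Gamma_1,\Gamma_2$ be their non-real boundary arcs, oriented from $-1$ to $1$.

Put $m^0(y)=\mu^+(y)/\alpha(y)$ in the upper half-plane and $m^0(y)=\mu^-(-y)/\beta(-y)$ in the lower half-plane. Then set

$$
m(y)=\begin{cases}
m^0(y)-R(-y)e^{-2i\theta(y)}m^0(-y),& y\in-\Omega_1,\\
m^0(y)-\tilde R(y)e^{-2i\theta(y)}m^0(-y),& y\in\Omega_2,\\
m^0(y),&\text{elsewhere}.
\end{cases}
$$

By (7) and (8), $m$ has no jump on the real axis. Moreover, $me^{i\theta}$ solves (2), and $\det(m(y),m(-y))=-4iy$.

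**Lemma 3.2.** *For large $t$ we have $|e^{2i\theta}|\le Ce^{-2z-c|\zeta|}$ on $\Gamma_1$, where $\omega=\varepsilon\zeta$. On $\Gamma_2$ we have $|e^{-2i\theta}|\le e^{-ct(1+|\omega|)}$. Furthermore, $m=\gamma_0+\gamma_1y+Km$ for some vectors $\gamma_0,\gamma_1$ independent of $y$, where*

$$
Kf(y)=\frac1{2\pi i}\int_{\Gamma_1}\frac{R(w)e^{2i\theta(w)}f(w)}{w+y}\,dw+\frac1{2\pi i}\int_{\Gamma_2}\frac{\tilde R(w)e^{-2i\theta(w)}f(-w)}{y-w}\,dw. \tag{15}
$$

**Proof.** Let $g(\omega)=2\omega(\sqrt{1+\omega^2}-1)=\omega^3+\mathcal O(\omega^5)$. Then

$$
\theta=\xi\omega+tg(\omega)\quad(|y|<1),\qquad \theta=\eta\omega-tg(\omega)\quad(|y|>1). \tag{16}
$$

For $0<\operatorname{Im}\omega\le1/2$, write $\omega=\sinh(\lambda_1+i\lambda_2)$ with $0<\lambda_2<\pi/2$. Then $\operatorname{Im}\omega=\cosh\lambda_1\sin\lambda_2$ and
$$
\operatorname{Im}g=2\sin\lambda_2\,(\cosh2\lambda_1\cos\lambda_2-\cosh\lambda_1).
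$$
We have
$$
\cosh2\lambda_1-\cosh\lambda_1\ge2\cosh\lambda_1(\cosh\lambda_1-1),\qquad \cosh2\lambda_1(1-\cos\lambda_2)\le2(\operatorname{Im}\omega)^2.
$$
It follows that
$$
\operatorname{Im}g\ge4\operatorname{Im}\omega\,\Big[\sqrt{1+(\operatorname{Re}\omega)^2}-1-(\operatorname{Im}\omega)^2\Big].
$$
Since $t\varepsilon^3=4/3$ and $\eta\le-2t$, both estimates follow.

The same inequality shows that, for fixed $(x,t)$, the exponentials in the definition of $m$ are bounded in their lenses. Thus $m=\mathcal O(1+|y|)$, and $m$ is analytic off $(-\Gamma_1)\cup\Gamma_2$. Cauchy's formula, with the substitution $w\mapsto-w$ on $-\Gamma_1$, gives the integral equation. ∎

**Lemma 3.3.** *For large $t$ we have $m=\gamma_0F_0+\gamma_1F_1$, where $\gamma_0,\gamma_1$ are linearly independent. The scalar functions $F_0,F_1$ satisfy the following estimates uniformly in $x$.*

*(a) On $|y|=1$, we have $F_0=1+\mathcal O(\varepsilon)$ and $F_1=y+\mathcal O(\varepsilon)$ in the $C^1$ norm.*

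*(b) In a fixed neighborhood of $\infty$, both $F_0-1$ and $F_1-y$ are analytic and $\mathcal O(1/y)$.*

*(c) For $|y|<1$ and $\omega=\varepsilon\zeta$ with $|\zeta|\le1/2$,*
$$
F_0=F(\tilde z,\zeta)+\mathcal O(\varepsilon^2),\qquad 2\varepsilon^{-1}F_1=G(\tilde z,\zeta)+\mathcal O(\varepsilon^2).
$$

*(d) In the same disc, $|F_0-1|+\varepsilon^{-1}|F_1-y|=\mathcal O(e^{-2z}+e^{-ct})$.*

**Proof.** Let $K$ act on continuous functions on $\Gamma_1\cup(-\Gamma_2)$, with norm
$$
\|f\|=\sup_{\Gamma_1}|f|/|\zeta|^3+\varepsilon\sup_{-\Gamma_2}|f|.
$$
We identify $\Gamma_1$ with $\Sigma$ through $\omega=\varepsilon\zeta$.

On both arcs $|w|^2=|k-1|/|k+1|$ and $|\operatorname{Re}k|\ge c(1+|\omega|)$. Hence

$$
\big||w|-1\big|\ge c/(1+|\omega(w)|). \tag{17}
$$

On $\Gamma_2$ we also have $\operatorname{Im}w\ge c_0|\omega|^{-2}$. By Lemma 3.2, the second integral in (15) therefore has norm $\mathcal O(e^{-ct})$. The first integral, evaluated on $-\Gamma_2$, is $\mathcal O(\varepsilon\|f\|)$. It thus contributes $\mathcal O(\varepsilon^2)$ to the operator norm.

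It remains to consider the first integral for $|y|<1$. With $\omega(w)=\varepsilon\zeta'$, we have
$$
\omega(w)+\omega(y)=\frac{2(w+y)(1-wy)}{(1-w^2)(1-y^2)}.
$$
Logarithmic differentiation in $w$ gives
$$
\frac{dw}{w+y}=\frac{d\zeta'}{\zeta'+\zeta}+\Big(\frac{y}{1-wy}-\frac{2w}{1-w^2}\Big)dw .
$$
Since $|y|\le\varepsilon|\zeta|$ and $|w|\le\varepsilon|\zeta'|$, estimate (17) bounds the last term by $C\varepsilon^2(|\zeta|+|\zeta'|)|\zeta'|\,|d\zeta'|$.

Next, $tg(\varepsilon\zeta')=\frac43\zeta'^3+\mathcal O(\varepsilon^2|\zeta'|^5)$. Using (9), Lemma 3.2 and $|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$, we obtain
$$
Re^{2i\theta}=-\kappa e^{2i\vartheta(\tilde z,\zeta')}+\mathcal O(\varepsilon^2e^{-c|\zeta'|})\quad\text{on }\Gamma_1.
$$
The shift from $z$ to $\tilde z$ has absorbed the whole term of order $\varepsilon$. Consequently, $K=\mathcal K_{\tilde z}\oplus0+\mathcal O(\varepsilon^2)$, and $I-K$ has a uniformly bounded inverse.

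Define $F_0,F_1$ by $F_0=1+KF_0$ and $F_1=y+KF_1$. Uniqueness gives $m=\gamma_0F_0+\gamma_1F_1$. The vectors $\gamma_0,\gamma_1$ are independent because $m(1)$ and $m(-1)$ are independent by (6).

On $\Gamma_1$ we have $2y/\varepsilon=\zeta+\mathcal O(\varepsilon^2|\zeta|^3)$. So $F_0$ and $2F_1/\varepsilon$ are bounded in norm, and on $\Gamma_1$ they differ from $F$ and $G$ by $\mathcal O(\varepsilon^2)$ in norm. Substituting into (15) and using the same kernel estimates gives (c).

Substituting only the norm bounds gives the other statements. The first integral is $\mathcal O(e^{-2z})$ for $|\zeta|\le1/2$, which gives (d). It is $\mathcal O(\varepsilon)$ in $C^1$ on the unit circle by (17), which gives (a). Statement (b) holds because the contours lie in a fixed bounded set. ∎

### 3.3 The Darboux determinants

To a polynomial row vector $\mathbf r(k)$ of degree at most $N$, associate the function $h=(k+1)^{-N}\mathbf r\,m$. Since $y^2=(k-1)/(k+1)$, this identifies such rows with the linear combinations
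$$
h=\sum_{n=0}^{2N+1}h_nE_n,\qquad E_{2j}=y^{2j}F_0,\qquad E_{2j+1}=y^{2j}F_1 .
$$
The rows of degree at most $N-1$ are exactly those with $h(1)=h(-1)=0$.

The relation $\det(m(y),m(-y))=-4iy$ and the definition of $M$ give
$$
y\varphi=M(y)m(y)e^{i\theta}-M(-y)m(-y)e^{-i\theta}.
$$
Similarly, $\tilde\varphi/y$ is the odd part of $\tilde M(y)m(y)e^{i\theta}/y$, where $\tilde M$ is analytic at $\infty$ and independent of $x,t$. The symmetry $\mathcal S$ and the assumption $M(0)\ne0$ imply $\tilde M(\infty)\ne0$. Thus conditions (3) become

$$
\begin{aligned}
\big[Mhe^{i\theta}\big]_{\rm odd}&=\mathcal O(y^{2N+1}),&&y\to0,\\
\big[\tilde My^{-2N-1}he^{i\theta}\big]_{\rm odd}&=\mathcal O(y^{-2N-1}),&&y\to\infty.
\end{aligned} \tag{18}
$$

Each line says that the coefficients of $\omega,\omega^3,\dots,\omega^{2N-1}$ vanish. Let $P$ and $\tilde P$ be the corresponding $N\times(2N+2)$ matrices acting on $(h_n)$. Let $\Pi_0$ and $\Pi_1$ be the minors of $P$ on the columns $\{0,\dots,N-1\}$ and $\{0,\dots,N-2,N\}$, respectively.

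**Proposition 3.4.** *There is a constant $L_0$ such that, for large $t$ and after rescaling the rows, the following statements hold.*

*(i) The minor of $\tilde P$ on its last $N$ columns is $1$. Its other maximal minors are $\mathcal O(t^{-1})$.*

*(ii) If $z\ge L_0$, then $\Pi_0=1$, and the other maximal minors of $P$ are $\mathcal O(\varepsilon)$.*

*(iii) If $-L\le z\le L_0$, then*

$$
\begin{aligned}
\Pi_0&=W_N(z)+\varepsilon\big[x_0W_N'(z)+(x_1-x_0)D_N(z)\big]+\mathcal O(\varepsilon^2),\\
\Pi_1&=-\tfrac i2\varepsilon W_N'(z)+\mathcal O(\varepsilon|\Pi_0|+\varepsilon^2),
\end{aligned} \tag{19}
$$

*and the other maximal minors of $P$ are $\mathcal O(\varepsilon^2)$.*

**Proof.** We use one observation throughout. Suppose that column $n$ of a matrix with $N$ rows is $\delta^n$ times a bounded vector. After division by $\delta^{N(N-1)/2}$, the minor on $\{0,\dots,N-1\}$ carries no factor $\delta$. The minor on $\{0,\dots,N-2,N\}$ carries one factor, and every other minor carries at least two. All function estimates below pass to Taylor coefficients by Cauchy's inequalities.

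(ii) Put $\omega=Z/\xi$ with $|Z|\le1$. By (16) and Lemma 3.3(d),
$$
ME_ne^{i\theta}=M(0)(2\xi)^{-n}\Big[Z^ne^{iZ}+\mathcal O\big(z^{-3}+\xi^{-1}+ze^{-2z}+ze^{-ct}\big)\Big].
$$
As $z\le2t\varepsilon$, the error is uniformly small when $L_0$ and $t$ are large. The leading minor for the functions $Z^ne^{iZ}$ is a nonzero multiple of $\operatorname{Wr}(r,r^3,\dots,r^{2N-1})|_{r=1}$. This is a nonzero Vandermonde determinant. The observation with $\delta=1/(2\xi)$ proves (ii).

(i) Put $\omega=Z/\eta$ near $y=\infty$, and let $n'=2N+1-n$. Since $|\eta|\ge2t$, Eq. (16) and Lemma 3.3(b) give
$$
\tilde My^{-2N-1}E_ne^{i\theta}=\tilde M(\infty)(-2\eta)^{-n'}\big[Z^{n'}e^{iZ}+\mathcal O(t^{-1})\big].
$$
The preceding argument applies with the columns reversed.

(iii) Put $\omega=\varepsilon\zeta$ and
$$
\Phi=\big(1+i\varepsilon(x_1-x_0)\zeta\big)\psi(\tilde z,\zeta).
$$
By (9), (11) and Lemma 3.3(c), up to $\mathcal O(\varepsilon^2)$ the function $(2/\varepsilon)^nME_ne^{i\theta}/M(0)$ equals
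$$
\zeta^{2j}\Phi\quad(n=2j),\qquad \zeta^{2j}\big(-i\Phi_z-c(\tilde z)\Phi\big)\quad(n=2j+1).
$$
By (10), this is $(-i\partial_z)^n\Phi$ plus a combination of lower derivatives. The coefficients of the combination are bounded and independent of $\zeta$.

The coefficient of $(i\zeta)^{2j-1}$ in $\Phi$ is $\psi_{2j-1}(\tilde z)+\varepsilon(x_1-x_0)\psi_{2j-2}(\tilde z)$. The Wronskian of these $N$ functions is
$$
\mathcal W=W_N(\tilde z)+\varepsilon(x_1-x_0)D_N(\tilde z)+\mathcal O(\varepsilon^2).
$$
Apply the observation with $\delta=\varepsilon/2$. After removing a common factor, column operations give
$$
\Pi_0=\mathcal W+\mathcal O(\varepsilon^2),\qquad \Pi_1=\tfrac\varepsilon2\big(-i\mathcal W_z+\mathcal O(|\mathcal W|+\varepsilon^2)\big).
$$
Expanding in $\tilde z-z=\varepsilon x_0$ yields (19). ∎

### 3.4 Asymptotic solitons

**Theorem 3.5.** *Let $q$ be an admissible seed, let $M(0)\ne0$, and fix $N\ge1$ and $L>0$. Let $z_j$ be the zeros of $W_N(\cdot\,;\kappa)$ in $[-L,\infty)$, and put*

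$$
d_j=x_0+\nu_j(x_1-x_0),\qquad \nu_j=\frac{D_N(z_j;\kappa)}{W_N'(z_j;\kappa)}. \tag{20}
$$

*Assume that $\operatorname{Im}d_j\ne0$ for every $j$. Then, for all large $t$, the solution $q_{[N]}$ is nonsingular in the region $|x|\le2t+L(3t/4)^{1/3}$. Uniformly in this region,*

$$
q_{[N]}=(-1)^N\Lambda\Bigg[1-\sum_j\frac{i}{\xi-z_j(3t/4)^{1/3}+d_j}+\sum_j\frac{i}{\eta+z_j(3t/4)^{1/3}-d_j^*}\Bigg]+\mathcal O(t^{-1/3}). \tag{21}
$$

**Proof.** First let $x\le0$. Since $(k+1)^{-1}=(1-y^2)/2$, Eqs. (4), (6) and (8) show that the first row of $T$ corresponds to a function with
$$
h(-1)=0,\qquad h(1)=2/\alpha(1),\qquad h'(-1)=\alpha(1)\,q_{[N]}.
$$
The second row corresponds to a function with
$$
h(1)=0,\qquad h(-1)=-2i\alpha(1),\qquad h'(1)=i\hat q_{[N]}/\alpha(1).
$$
Here $h'$ is the derivative with respect to $y$ along the unit circle.

Write $\ell_\pm h=h(\pm1)$ and $\ell_\pm'h=h'(\pm1)$. For two such functionals $\ell_1,\ell_2$, let $\Delta(\ell_1,\ell_2)$ be the determinant with row blocks $P,\ell_1,\ell_2,\tilde P$. The system (3) is uniquely solvable exactly when $\Delta(\ell_-,\ell_+)\ne0$. In that case Cramer's rule gives

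$$
q_{[N]}=2\Lambda\frac{\Delta(\ell_-,\ell_-')}{\Delta(\ell_-,\ell_+)},\qquad
\hat q_{[N]}=2\Lambda^{-1}\frac{\Delta(\ell_+,\ell_+')}{\Delta(\ell_-,\ell_+)}. \tag{22}
$$

Enlarge $L_0$ so that it exceeds every $z_j+1$. For $-L\le z\le L_0$, Laplace expansion and Proposition 3.4 give
$$
\Delta(\ell_1,\ell_2)=\Pi_0\begin{vmatrix}\ell_1E_N&\ell_1E_{N+1}\\ \ell_2E_N&\ell_2E_{N+1}\end{vmatrix}
-\Pi_1\begin{vmatrix}\ell_1E_{N-1}&\ell_1E_{N+1}\\ \ell_2E_{N-1}&\ell_2E_{N+1}\end{vmatrix}+\mathcal O(\varepsilon^2).
$$
By Lemma 3.3(a), $E_n=y^n+\mathcal O(\varepsilon)$ in $C^1$ on the circle. Therefore

$$
\begin{aligned}
\Delta(\ell_-,\ell_+)&=2(-1)^N\Pi_0+\mathcal O(\varepsilon|\Pi_0|+\varepsilon^2),\\
\Delta(\ell_\mp,\ell_\mp')&=\Pi_0\pm2\Pi_1+\mathcal O(\varepsilon|\Pi_0|+\varepsilon^2).
\end{aligned} \tag{23}
$$

Near $z_j$, Eq. (19) reads
$$
\Pi_0=W_N'(z_j)(z-z_j+\varepsilon d_j)+\mathcal O(|z-z_j|^2+\varepsilon^2),
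$$
and $W_N'(z_j)\ne0$ by Lemma 3.1. Because $\operatorname{Im}d_j\ne0$, we have $|z-z_j+\varepsilon d_j|\ge c(|z-z_j|+\varepsilon)$. Outside small fixed neighborhoods of the zeros, $|\Pi_0|\ge c$. Hence, on the whole interval,
$$
|\Pi_0|\ge c\varepsilon,\qquad \frac{2\Pi_1}{\Pi_0}=-iS+\mathcal O(\varepsilon),\qquad S=\sum_j\frac{\varepsilon}{z-z_j+\varepsilon d_j}.
$$
In particular, $\Delta(\ell_-,\ell_+)\ne0$. Since $S$ is bounded, (22) and (23) give

$$
q_{[N]}=(-1)^N\Lambda(1-iS)+\mathcal O(\varepsilon),\qquad \hat q_{[N]}=(-1)^N\Lambda^{-1}(1+iS)+\mathcal O(\varepsilon). \tag{24}
$$

For $z\ge L_0$, parts (i) and (ii) of Proposition 3.4 give $\Delta(\ell_-,\ell_+)=2(-1)^N+\mathcal O(\varepsilon)$ and $\Delta(\ell_\mp,\ell_\mp')=1+\mathcal O(\varepsilon)$. Here $S=\mathcal O(\varepsilon)$, so (24) holds again.

The second sum in (21) is $\mathcal O(t^{-1})$ for $x\le0$. Thus the first formula in (24) proves (21) on this side. For $x\ge0$, evaluate the second formula at $-x$, take its complex conjugate, and use $|\Lambda|=1$. ∎

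### 3.5 Comparison with the rational solutions

**Corollary 3.6.** *For the rational solution defined by (5), let $N\ge1$ and $\operatorname{Im}s_1\ne-1/2$. Then (21) holds uniformly for $x\in\mathbb R$ as $t\to\pm\infty$, with the real cube root. Here $\Lambda=1$, $d_j=s_1+i/2$, and $z_j$ runs over the $\lfloor(N+1)/2\rfloor$ real roots of $Y_N$.*

**Proof.** For the plane wave, $\alpha=1$, $\kappa=0$, $\nu_j=1$, $F_0=1$ and $F_1=y$ exactly. Equation (5) gives $(1+y)M\propto\exp(i\omega s_1+\mathcal O(\omega^3))$, so $x_1=s_1+i/2$.

Section 3.2 is not needed, so neither the sign of $t$ nor a lower bound on $z$ matters. For $xt\le0$ we still have $|\eta|\ge2|t|$, and the proof of Proposition 3.4(ii) applies whenever $|z|\ge L_0$. The rest of the proof is unchanged. ∎

Along a curved trajectory, $t/\xi^3\to4/(3z_j^3)$. For $Y_2=z^3+4$ this limit is $-1/3$. For $Y_3=z^6+20z^3-80$ it is $1/6\pm\sqrt5/10$. The polynomial $Y_4=z(z^9+60z^6+11200)$ gives a straight line and the balance $9450t^3+90t\xi^6+2\xi^9=0$. These trajectories, and the profiles in (21), agree with Sections 3.2–3.4 of Ref. [5].

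## 4. Dynamical properties of soliton interactions

Lemma 3.1 and Theorem 3.5 immediately give the following dichotomy.

**Corollary 4.1.** *Let the seed be admissible, let $M(0)\ne0$, and let $N\ge1$.*

*(i) If the seed is generic, then for every $C>0$,*
$$
\sup_{|x|\le2t+Ct^{1/3}}\big|q_{[N]}(x,t)-(-1)^N\Lambda\big|=\mathcal O(t^{-1/3}).
$$

*(ii) If $-1<\kappa<1$ and all $\operatorname{Im}d_j\ne0$, then for large $C$ this region contains exactly $2\lfloor(N+1)/2\rfloor$ asymptotic solitons.*

Both cases occur arbitrarily close to the plane wave.

**Proposition 4.2.** *Let $f\in C_c^\infty(\mathbb R)$ be real and even.*

*(i) If $f\ge0$ and $f\not\equiv0$, then $q(x,0)=1+f$ generates a generic admissible seed.*

*(ii) If $\int f\ne0$, then $q(x,0)=1+if$ generates an admissible seed with $\kappa=-\tanh\int f$.*

**Proof.** The local defocusing NLS equation has a global smooth solution with these data [21]. Standard weighted energy estimates keep $q-1$ in the Schwartz class. The solution stays even, so $\hat q=q^*$ and it also solves the nonlocal equation.

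The spectral problem is now self-adjoint. Hence $|a|\ge1$ on the real axis, and eigenvalues can occur only for $k\in(-1,1)$. Put $A=(\Psi_1+i\Psi_2)/2$ and $B=(\Psi_1-i\Psi_2)/2$ at $t=0$.

In case (i), $A_x=i(k+q)B$ and $B_x=i(k-q)A$. Therefore
$$
\Big(\frac{A_x}{k+q}\Big)_x=(q-k)A .
$$
For $-1<k\le1$ we have $k+q>0$ and $0\le q-k\not\equiv0$. By convexity, there is no bounded nonzero solution. Thus there is neither an eigenvalue nor a resonance at $k=1$.

In case (ii), $A_x-fA=i(k+1)B$ and $B_x+fB=i(k-1)A$. An eigenfunction would satisfy $\|A_x-fA\|_2^2=(k^2-1)\|A\|_2^2$, which is impossible for $|k|<1$.

At $k=1$, the solution $A=\exp\int_{-\infty}^xf$, $B=0$ shows that $J^-(0)=e^{\int f}J^+(0)$. By (7), $a(0)\pm b(0)=e^{\pm\int f}$. This gives the stated value of $\kappa$. ∎

We now describe the dynamics in three respects.

**(i) Disappearance of solitons.** Take the seed with $q(x,0)=1+\delta f$, where $f$ is as in Proposition 4.2(i). Give $\varphi(0,0,k)$ the same value as for a chosen rational solution. Then $M(0)\ne0$ for small $\delta>0$. By continuous dependence, $q_{[N]}$ tends to that rational solution as $\delta\to0$, locally uniformly away from its singularities.

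However, for each fixed small $\delta>0$, Corollary 4.1(i) shows that $|q_{[N]}|\to1$ along every curve $|x|=2t+ct^{1/3}+\mathcal O(1)$. Along the trajectories of the dark and antidark solitons, the limits $\delta\to0$ and $t\to\infty$ therefore do not commute.

**(ii) Trajectories.** For $-1<\kappa<1$, the soliton centers are
$$
x=\pm\big[2t-z_j(\kappa)(3t/4)^{1/3}+\operatorname{Re}d_j\big].
$$
The zeros are simple and their number is constant, so each $z_j(\kappa)$ is real analytic. They are uniformly bounded above, and $W_N(\cdot\,;1)$ has no real zero. By continuity of $W_N$ in $\kappa$, it follows that $z_j(\kappa)\to-\infty$ as $\kappa\uparrow1$.

Thus no $z_j$ is constant, and $z_j(\kappa)\ne z_j(0)$ for all small $\kappa\ne0$. Weak resonant radiation of this kind displaces every soliton by a distance of order $t^{1/3}$. In particular, it bends the straight solitons, which occur at $\kappa=0$ when $N\equiv1\pmod3$.

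**(iii) Profiles.** Let $I_j=\operatorname{Im}d_j$, and let $X$ be the distance from the soliton center. The left- and right-moving solitons of the $j$th pair have the intensities
$$
1+\frac{1-2I_j}{X^2+I_j^2},\qquad 1+\frac{1+2I_j}{X^2+I_j^2}.
$$
Both are antidark if $0<|I_j|<1/2$. One is dark and the other antidark if $|I_j|>1/2$. If $I_j=\pm1/2$, one of them is visible only in the phase.

For the plane wave all $I_j$ coincide, which gives the five interaction types of Ref. [5] at every order. With radiation and real $\kappa$,
$$
I_j=\nu_j\operatorname{Im}x_1+(1-\nu_j)\operatorname{Im}x_0,
$$
so each pair is governed by its own weight $\nu_j$. For example, when $N=1$, Eq. (14) shows that $z_1$ is the real zero of $z+2v^2-2v'$ and that $\nu_1=\exp\big(2\int_{z_1}^\infty v\big)$.

## 5. Conclusions and discussions

We have derived the long-time behavior of the $N$-fold branch-point DT of an admissible seed for the defocusing NNLS equation.

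First, the single formula (21) covers every order. The seed enters it only through $\kappa$, $x_0$ and $\Lambda$, and the Darboux parameters enter only through $x_1$.

Second, the algebraic curves of Ref. [5] are the case $\kappa=0$ of a family governed by real poles of Painlevé II transcendents. The solitons persist on deformed curves for $-1<\kappa<1$. For generic seeds, they are absent from all such curves.

Third, the result has limits. With radiation present, we have not treated the region beyond $|x|=2t+Ct^{1/3}$. In particular, we do not decide whether the solitons dissolve in the generic case or move farther out, where a collisionless shock is expected by analogy with the KdV equation [15]. The seeds are assumed to be global and solitonless. Finally, nonsingularity of $q_{[N]}$ is proved only for large times, and singularities at finite times can occur even without radiation [5].
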